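\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\CI}{\mathcal{C}^I}
\newcommand{\CF}{\mathcal{C}^F}

\title{The access cost of merging locally repairable codes with arbitrary localities and distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convertible code lets a storage system merge several codewords into one while reading and writing few symbols. For optimal locally repairable codes (LRCs), constructions meeting the known lower bounds on the access cost keep the locality fixed and do not increase the minimum distance.

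In this paper, we remove both restrictions. For every pair of localities and every pair of distances, we determine the optimal read and write costs up to an additive term independent of the dimension. The optimal cost is bounded only when the locality is unchanged and the distance does not increase. Otherwise it grows linearly with the dimension, while the earlier bounds for LRCs stay bounded. When the two localities are equal and divide the dimension, we obtain exact results for increasing distance: the least read cost of a write-optimal conversion for every dimension, and the least total access cost for every dimension above an explicit threshold. In contrast to MDS codes, LRCs can gain distance without reading all the data, and the cheapest conversion need not be write-optimal.
\end{abstract}

\section{Introduction}

The right amount of redundancy in a storage system changes as its devices age, and adapting the erasure code to these changes can save considerable space \cite{KRG19}. Re-encoding the stored data is expensive, however. Maturana and Rashmi \cite{MR22} introduced \emph{convertible codes} to reduce this expense. They determined how many symbols must be read and written to merge codewords of one MDS code into a codeword of another. Optimal MDS constructions over small fields were given later in \cite{Kong24,GCT24,RKSVK25}.

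Many systems use locally repairable codes (LRCs) \cite{GHSY12,TB14}, in which a lost symbol is rebuilt from a few others. Kong \cite{Kong24} proved a lower bound on the access cost of merging LRCs. He matched it when the locality is preserved and the distance does not increase, and asked what happens when the locality changes. In this paper, we study the merge problem for all localities and all distances.

\subsection{The Setup and Related Results}

All codes are linear over $\F_q$. An $[n,k,d]$ code has \emph{locality} $r$ if every symbol is a function of at most $r$ other symbols. Such a code satisfies $d\le n-k-\lceil k/r\rceil+2$ \cite{GHSY12}, and it is \emph{optimal} if equality holds.

\begin{definition}\label{def:lrc}
In this paper, an \emph{LRC} is an optimal code of locality $r$ whose coordinates are partitioned into \emph{groups} of size $r+1$, each of which is the support of a dual codeword, called its \emph{local check}. If there are $m$ groups, then $h=mr-k$ is the number of \emph{global checks}, and optimality reads
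\[
d=h+\lfloor h/r\rfloor+2 .
\]
\end{definition}

The partition is automatic when $r\mid k$ and $(r+1)\mid n$, which is the setting of the constructions in \cite{Kong24}. This follows from \cite[Theorem 9]{GHSY12} for $r<k$, and from the MDS property for $r=k$. We do not assume $r\mid k$ unless we say so.

Fix $\zeta\ge2$. The \emph{initial code} $\CI$ is an $[n^I,k,d^I]$ LRC with locality $r$, $m$ groups and $h$ global checks. The \emph{final code} $\CF$ is an $[n^F,\zeta k,d^F]$ LRC with locality $s$, $M$ groups and $H$ global checks.

\begin{definition}[\cite{MR22,Kong24}]
A \emph{conversion} is a bijection $T:(\CI)^\zeta\to\CF$, not necessarily linear, together with sets $U_i,A_i\subseteq[n^I]$ and injections $\tau_i:U_i\to[n^F]$ with disjoint images, $i\in[\zeta]$, such that:
\begin{itemize}
\item the symbol of $T(\mathbf c_1,\dots,\mathbf c_\zeta)$ at $\tau_i(u)$ is $\mathbf c_i(u)$ for all $u\in U_i$ (the \emph{remaining symbols});
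\item every other symbol (a \emph{new symbol}) is a function of the \emph{accessed symbols} $\mathbf c_1|_{A_1},\dots,\mathbf c_\zeta|_{A_\zeta}$.
\end{itemize}
The \emph{read cost} is $\sum_i|A_i|$, the \emph{write cost} is $n^F-\sum_i|U_i|$, and the \emph{access cost} is their sum. The two codes together with $T$ form a \emph{locally repairable convertible code} (LRCC).
\end{definition}

In our notation, the main results of \cite{Kong24} for these codes are as follows.

\begin{theorem}[{\cite[Lemma IV.1, Theorem IV.4, Corollary III.2]{Kong24}}]\label{thm:kong}
Let $\mu=k+\lceil\zeta k/s\rceil-\lceil(\zeta-1)k/s\rceil$ and $\Delta=\mu-d^F+1$. Every LRCC satisfies $|U_i|\le\mu$ for all $i$. Its read cost is at least $\zeta k$ if $\Delta\le0$ or $d^F>n^I-k+1$, and at least $\zeta(k-\lceil s\Delta/(s+1)\rceil)$ otherwise.

If $s=r$, $k=ar$, $n^I=(a+l^I)(r+1)$, $n^F=(\zeta a+l^F)(r+1)$ and $l^F\le\min\{a,l^I\}$, then both bounds are attained over suitable fields of size linear in the length. The write cost is then $l^F(r+1)$ and the read cost is $\zeta l^Fr$.
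\end{theorem}

Ge, Cai and Tang \cite{GCT25} and Shi, Fang and Gao \cite{SFG25} extended the lower bound to $(r,\delta)$-locality; for $\delta=2$ and identical initial codes their formulas reduce to the one above. They also gave further optimal LRC-to-LRC conversions, again with equal localities and without an increase in distance, and \cite{SFG25} treats conversions from MDS codes to an LRC. More recently, Gruica, Jany and Kruglik \cite{GJK26} and Ge, Cai and Tang \cite{GCT26} bounded the read cost for general codes in terms of $|U_i|$ and the weight hierarchy, or entropy profile, of the final code. These bounds do not use the groups of the initial code.

A change of locality was considered for specific codes with information locality by Xia et al.\ \cite{XSBP15}. The bandwidth cost of LRC conversion, which is a different measure, is studied in \cite{MR23,CSR26,SF26}.

For fixed localities and distances and large $k$, the lower bound on the access cost in Theorem~\ref{thm:kong} is less than $(\zeta+1)d^F+\zeta$, whereas re-encoding reads $\zeta k$ symbols. To our knowledge, even the order of growth of the optimal cost was unknown when $r\ne s$ or $d^F>d^I$.

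\subsection{Our Contribution}

Write $t^+=\max\{t,0\}$, and put
\[
p=d^F-h-2,\qquad
x=\begin{cases} r,& d^F\le d^I,\\ \lfloor h/p\rfloor,& d^F>d^I,\end{cases}\qquad
y=\begin{cases} x+1,& r=s,\\ \min\{x+1,r,s\},& r\ne s.\end{cases}
\]
If $d^F>d^I$, then $p\ge\lfloor h/r\rfloor+1$, so $x\le r-1$. Next, put
\[
\alpha=\lfloor s/r\rfloor,\qquad
\beta=\big(\min\{y,s-\alpha y\}-1\big)^+,\qquad
\gamma=\frac{\alpha(y-1-\beta)}{s}+\frac{\beta}{r}.
\]
For $r=s$ this gives $\gamma=x/r$. Let $\omega=0$ if $r=s$, and $\omega=1/s$ otherwise. Finally, let
\[
d^*=\max\{d^I,d^F\},\qquad \Lambda=2\zeta(s+4)d^*,\qquad q_0=(\max\{n^I,n^F\}+1)^{d^*-1}+\zeta .
\]
Our first result covers all parameters.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item Over any field, every LRCC has read cost at least $(1-\gamma)\zeta k-\Lambda$ and write cost at least $\omega\zeta k-\Lambda$.
\item For every $q\ge q_0$, there is an LRCC with read cost at most $(1-\gamma)\zeta k+\Lambda$ and write cost at most $\omega\zeta k+\Lambda$.
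\item If $d^F>d^I$, the read cost is at least $\zeta(k-(m-p)^+x)$. This is attained for $q\ge q_0$ if $x+2\le\min\{r,s\}$, $r\lfloor s/(x+1)\rfloor>s$, and $k$ is large enough in terms of $r,s,d^I,d^F$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} lists the main cases. As $k$ grows, the optimal access cost stays bounded if and only if $r=s$ and $d^F\le d^I$. In particular, the bound of Theorem~\ref{thm:kong} cannot be attained for different localities and large $k$. Theorem~\ref{thm:A} gives the correct bound and matching codes, and so answers the second open question of \cite{Kong24} up to the term $\Lambda$.

\begin{table}[h]
\centering
\caption{Optimal costs per message symbol as $k\to\infty$, where $\rho=s\bmod r$}\label{tab}
\begin{tabular}{llcc}
\toprule
Localities & Distances & Read, $1-\gamma$ & Write, $\omega$\\
\midrule
$s=r$ & $d^F\le d^I$ & $0$ & $0$\\
$s=r$ & $d^F>d^I$ & $1-\lfloor h/p\rfloor/r$ & $0$\\
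$s<r$ & $d^F\le d^I$ & $1-(s-1)/r$ & $1/s$\\
$s>r$ & $d^F\le d^I$ & $1/r+\rho(r-\rho)/(rs)$ & $1/s$\\
\bottomrule
\end{tabular}
\end{table}

Our second result is exact. It concerns the setting of Kong's construction, in the range $l^F>l^I$ that the construction leaves out:
\begin{equation}\label{eq:setting}
s=r,\quad k=ar,\quad m=a+l^I,\quad M=\zeta a+l^F,\quad l^F>l^I\ge0 .
\end{equation}
Here $h=l^Ir$, $d^F=l^F(r+1)+2$ and $p=l^F(r+1)-l^Ir$.

\begin{definition}\label{def:packing}
A \emph{packing} consists of integers $c_1,\dots,c_\zeta\ge0$ with sum $c$ and, for each $i$, a list of items with integer sizes in $[1,x+1]$, subject to two conditions:
\begin{itemize}
\item the $i$-th list has at most $c_i+l^I$ items, of total size at most $c_ir$;
\item all the items fit, unsplit, into $c+l^F$ bins of capacity $r$.
\end{itemize}
Let $V_i$ be the sum of $(\text{size}-1)$ over the $i$-th list. The \emph{value} of the packing is $\sum_iV_i-(x+1)c$. We write $G$ for the largest value of a packing.
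\end{definition}

The empty packing has value $0$, and $V_i\le(c_i+l^I)x$ shows that every value is at most $\zeta l^Ix-c$. Hence $0\le G\le\zeta l^Ix$, and the maximum is attained with $c\le\zeta l^Ix$. Thus $G$ is given by a finite computation that does not involve $k$.

\begin{theorem}\label{thm:B}
Assume \eqref{eq:setting}. The following values are lower bounds over every field and are attained for every $q\ge q_0$.
\begin{enumerate}
\item The least write cost is $l^F(r+1)$. Among LRCCs with this write cost, the least read cost is
\[
\zeta\big(k-(a-p)^+x\big).
\]
\item If $a\ge(\zeta+2)l^F(r+1)$, the least access cost of an LRCC is
\[
l^F(r+1)+\zeta\big(k-(a-p)x\big)-G .
\]
\end{enumerate}
\end{theorem}

For linear MDS codes, any increase in distance forces $\zeta k$ reads \cite{MR22}. Theorem~\ref{thm:B} shows that LRCs behave differently whenever $x\ge1$ and $a>p$. Moreover, $G$ can be positive (Example~\ref{ex:G}), and then no conversion minimizes both costs.

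The size $q_0$ is polynomial in the length for fixed distances. We reduce it to a linear size when $d^F\le d^I\le r+1$ and $d^F\le s+1$ (Corollary~\ref{cor:linear}), but not in general.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$. For a code $\mathcal C$ and a set $E$ of coordinates, $\mathcal C|_E$ is the restriction to $E$ and $\mathcal C(E)$ is the subcode of words supported in $E$. For $\mathbf z\in\F_q^{n^I}$, the vector $\tau_i(\mathbf z)\in\F_q^{n^F}$ has entry $\mathbf z(u)$ at $\tau_i(u)$ for $u\in U_i$, and is zero elsewhere.

Let $Z^I$ and $Z^F$ be the codes defined by the local checks alone. Then $\CI$ has codimension $h$ in $Z^I$, and $\CF$ has codimension $H$ in $Z^F$. For $E\subseteq[n^I]$, put
\[
\nu(E)=\dim Z^I(E)=|E|-\#\{\text{groups meeting }E\},
\]
and define $\nu(E)$ for $E\subseteq[n^F]$ in the same way. Any two coordinates of an initial group are the support of a word of $Z^I$, and $Z^I(E)$ is spanned by such words of weight two. A set $E\subseteq[n^I]$ with $\nu(E)>h$ meets at least $\lfloor h/r\rfloor+1$ groups, so it has size at least $d^I$. The same holds for the final code. Thus
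\begin{equation}\label{eq:small}
\nu(E)\le h\ \text{ if } E\subseteq[n^I],\ |E|<d^I,\qquad
\nu(E)\le H\ \text{ if } E\subseteq[n^F],\ |E|<d^F .
\end{equation}

\subsection{Organization of the Paper}

Section~\ref{sec:con} gives a general construction and derives the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:lb} proves the lower bounds. Section~\ref{sec:end} lists what remains open.

\section{Constructions of locally repairable convertible codes}\label{sec:con}

\subsection{An illustrative example}

\begin{example}
Let $\zeta=2$, $r=s=3$, $k=3m-1$ and $M=2m$. Then $h=1$, $H=2$, $d^I=3$ and $d^F=4$.

Suppose that three symbols of one initial group are not accessed. They obey only one local and one global check, so they support a nonzero codeword. Adding it to the input changes at most three final symbols, which is impossible. Hence at least $2m$ symbols of each initial codeword are accessed.

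Now choose two coordinates in each of $m-1$ groups. If the global check is generic, the codewords supported on these pairs form a code $D$ of dimension $m-2$. Each nonzero word of $D$ occupies at least two pairs, so $D$ has distance at least $4$, although $\CI$ has distance $3$. We may therefore build $\CF$ so that it contains two disjoint copies of $D$. The new symbols then depend on each input only modulo $D$, so $k-(m-2)=2m+1$ reads per codeword suffice, instead of $3m-1$.
\end{example}

In general, shortening an LRC inside its groups lowers the locality and can raise the distance. We choose such a shortened code first and build the final code around it.

\subsection{A general construction}

\begin{definition}\label{def:pattern}
A \emph{pattern} specifies, for each $i\in[\zeta]$, a set $N_i\subseteq[n^I]$ and $f_i\le k/r$ initial groups, called \emph{kept}, where $f_i=0$ if $r\ne s$. We require:
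\begin{description}
\item[(P1)] every $E\subseteq N_i$ with $|E|<d^F$ has $\nu(E)\le h$;
\item[(P2)] $N_i$ has at most $r$ elements in each non-kept group, and at most $k-f_ir$ elements in all non-kept groups together;
\item[(P3)] the sets $N_i\cap R$, over all $i$ and all non-kept groups $R$, fit unsplit into $M-\sum_if_i$ bins of capacity $s$.
\end{description}
\end{definition}

We use the following standard greedy argument to choose the global checks.

\begin{lemma}\label{lem:ext}
Let $D,X_1,\dots,X_t$ be subspaces of an $\F_q$-space $Z$, where $t\le q$. Suppose that $\dim D\le\dim Z-e$, and that $\dim X_j\le e$ and $D\cap X_j=0$ for all $j$. Then some subspace $\mathcal C\supseteq D$ of codimension $e$ satisfies $\mathcal C\cap X_j=0$ for all $j$.
\end{lemma}

\begin{proof}
If $\dim D<\dim Z-e$, the subspaces $D+X_j$ are proper, and at most $q$ proper subspaces cannot cover $Z$. Adjoin to $D$ a vector outside their union, and repeat.
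\end{proof}

\textbf{Construction I}: Let a pattern be given, let $q\ge q_0$, and take all local checks to be all-one vectors.

\emph{Step 1 (remaining symbols).} Enlarge the part of $N_i$ outside the kept groups to a set $Q_i$ of size $k-f_ir$, with at most $r$ elements in each non-kept group and none in the kept groups. This is possible since $mr\ge k$. Let $U_i$ be the union of $Q_i$ and the kept groups.

Map the kept groups onto distinct final groups, and use the other final groups as the bins in (P3). Place the added elements of the sets $Q_i$ so that each bin still receives at most $s$ elements. This is possible since $Ms\ge\zeta k$. We have now defined the maps $\tau_i$.

Let $W_i=[n^I]\setminus U_i$, and let $W$ be the set of new coordinates. The set $W_i$ meets exactly the non-kept groups, and $W$ meets exactly the bins. Therefore
\[
\nu(W_i)=n^I-(k+f_i)-(m-f_i)=h,\qquad\text{and likewise}\qquad \nu(W)=H .
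\]

\emph{Step 2 (initial code).} By Lemma~\ref{lem:ext} with $D=0$, choose $\CI\subseteq Z^I$ of codimension $h$ that intersects trivially every $Z^I(W_i)$, and every $Z^I(E)$ with $|E|<d^*$ and $\nu(E)\le h$. These are at most $q_0$ subspaces. Put $D_i=\CI(N_i)$.

\emph{Step 3 (final code).} Let $D=\bigoplus_i\tau_i(D_i)$. A word of $D_i$ sums to zero on each set $N_i\cap R$, and each such set is placed inside one final group. Hence $D\subseteq Z^F$. By (P1) and Step 2, $D$ has no nonzero word of weight less than $d^F$. Also $D\cap Z^F(W)=0$, so $\dim D\le\dim Z^F-H$. By \eqref{eq:small} and Lemma~\ref{lem:ext}, choose $\CF$ of codimension $H$ in $Z^F$ that contains $D$ and intersects trivially $Z^F(W)$ and every $Z^F(E)$ with $|E|<d^F$.

\begin{theorem}\label{thm:con}
Construction I yields an LRCC with write cost $n^F-\zeta k-\sum_if_i$ and with
\[
|A_i|\le k-(\nu(N_i)-h)^+\qquad\text{for all } i\in[\zeta].
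\]
\end{theorem}

\begin{proof}
By \eqref{eq:small} and the choices in Steps 2 and 3, the codes have distances at least $d^I$ and $d^F$, so both are optimal.

Since $\CI\cap Z^I(W_i)=0$, restriction to $U_i$ is injective on $\CI$. Its image lies in the space of vectors on $U_i$ that sum to zero on each kept group. That space has dimension $k$, so the image is all of it. In the same way, $\CF$ restricts bijectively onto the vectors on $[n^F]\setminus W$ that sum to zero on the image of each kept group. Hence there is a unique linear bijection $T:(\CI)^\zeta\to\CF$ that preserves the remaining symbols. Its write cost is $n^F-\sum_i(k+f_i)$.

Since $N_i\subseteq U_i$ and $D\subseteq\CF$, the map $T$ sends $D_1\times\dots\times D_\zeta$ onto $D$, whose words vanish on $W$. The new symbols therefore depend only on the cosets $\mathbf c_i+D_i$. Let $A_i$ be an information set of $\CI|_{[n^I]\setminus N_i}$. Then $\mathbf c_i|_{A_i}$ determines $\mathbf c_i+D_i$, and $|A_i|=k-\dim D_i$. Finally, $\dim D_i\ge(\nu(N_i)-h)^+$.
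\end{proof}

\subsection{Families of LRCCs with optimal access costs}

We first give a sufficient condition for (P1).

\begin{lemma}\label{lem:P1}
Condition (P1) always holds if $d^F\le d^I$. If $d^F>d^I$, it holds provided that $N_i$ has at most $x+1$ elements in each group, apart from at most $h-px$ groups in which it has $x+2$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:small}. For the second, let $E\subseteq N_i$ with $|E|<d^F$. If $E$ meets at most $p$ groups, then $\nu(E)\le px+(h-px)=h$. Otherwise, $\nu(E)\le d^F-1-(p+1)=h$.
\end{proof}

Note that $0\le h-px<p$ when $d^F>d^I$. Note also that
\begin{equation}\label{eq:red}
n^F-\zeta k=M+H=\zeta k/s+H+H/s<\zeta k/s+d^F .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:A}]
Suppose first that $r=s$. Keep $f_i=\lfloor k/r\rfloor$ groups, and let $N_i$ consist of $x+1$ coordinates from each of them. By Lemma~\ref{lem:P1} this is a pattern, and $\nu(N_i)=f_ix\ge\gamma k-r$. By Theorem~\ref{thm:con} and \eqref{eq:red}, the read cost is at most $(1-\gamma)\zeta k+\zeta(r+h)$ and the write cost is at most $d^F+\zeta$.

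Now let $r\ne s$. Assign $M_0=\lfloor k/s\rfloor$ bins to each $i$, and let $m_0=\lfloor M_0s/r\rfloor$. Then $m_0\le m$ and $\alpha M_0\le m_0\le(\alpha+1)M_0$. Put $\alpha$ sets of size $y$ into each of these bins. Into $m_0-\alpha M_0$ of them, put one more set, of size $\min\{y,s-\alpha y\}$. Take the $m_0$ sets from distinct initial groups, and let $N_i$ be their union. Since $y\le\min\{x+1,r\}$ and $|N_i|\le M_0s\le k$, this is a pattern. Using $M_0>k/s-1$ and $m_0>k/r-s/r-1$, we get
\[
\nu(N_i)=\alpha M_0(y-1-\beta)+m_0\beta\ \ge\ \gamma k-\frac sr(y-1)-\beta\ \ge\ \gamma k-2s .
\]
The read cost is at most $(1-\gamma)\zeta k+\zeta(2s+h)$, and the write cost is less than $\zeta k/s+d^F$. In both cases the excess terms are at most $\Lambda$, which proves part 2).

For part 3), keep no groups. Let $N_i$ have $x+2$ elements in each of $h-px$ groups, and $x+1$ elements in every other group. Give each larger set its own bin, and pack the others $\lfloor s/(x+1)\rfloor$ to a bin. This uses at most $p+\lceil m/\lfloor s/(x+1)\rfloor\rceil$ bins for each $i$. Since $m=(k+h)/r$ and $r\lfloor s/(x+1)\rfloor>s$, this number is at most $\lfloor k/s\rfloor$ for large $k$. So we have a pattern, and $\nu(N_i)-h=(m-p)x$.
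\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:B}]
If $a<p$, keep $a$ groups and take $N_i=\emptyset$. This gives write cost $l^F(r+1)$ and read cost at most $\zeta k$.

Otherwise, take any packing with $f_i:=a-c_i\ge p$ for all $i$, and keep $f_i$ groups of the $i$-th codeword. Let $N_i$ have $x+2$ elements in $h-px$ of the kept groups and $x+1$ elements in the other kept groups. For each item of the $i$-th list, add to $N_i$ a set of that size, using a different one of the $c_i+l^I$ non-kept groups for each item. Lemma~\ref{lem:P1} gives (P1), and Definition~\ref{def:packing} gives (P2) and (P3).

Since $\nu(N_i)-h=(f_i-p)x+V_i$, the write cost is $l^F(r+1)+c$ and the read cost is at most
\[
\zeta\big(k-(a-p)x\big)+cx-\sum_iV_i .
\]
The empty packing gives part 1). A packing of value $G$ gives part 2), where the assumption on $a$ ensures that $a-c_i\ge a-\zeta l^Ix\ge p$.
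\end{proof}

\begin{example}\label{ex:G}
Let $r=6$, $l^I=4$ and $l^F=5$, so that $d^I=30$, $d^F=37$, $p=11$ and $x=2$. Every packing has $V_i-3c_i\le\min\{4c_i,2(c_i+4)\}-3c_i\le4$. Equality holds for $c_i=4$ and eight items of size $3$, so $G=4\zeta$.

For $a\ge35(\zeta+2)$, the least access cost is therefore $35+\zeta(4a+18)$, while the best write-optimal conversion costs $35+\zeta(4a+22)$. Theorem~\ref{thm:kong} gives only the lower bound $35+30\zeta$, and reading all the data costs at least $35+6\zeta a$.
\end{example}

\subsection{Fields of linear size}

With few global checks, Steps 2 and 3 can use Vandermonde checks. As in \cite{Kong24}, different initial codewords receive scaled copies of one set of evaluation points.

\begin{corollary}\label{cor:linear}
If $d^F\le d^I\le r+1$ and $d^F\le s+1$, then the conclusions of Theorem~\ref{thm:con} and of part 2) of Theorem~\ref{thm:A} hold for every $q>\zeta(n^I+\zeta h^2)+n^F+H^2$.
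\end{corollary}

\begin{proof}
Here $d^I=h+2$, $d^F=H+2$ and $H\le h$. For distinct $\theta_u\in\F_q$ and distinct $\eta_v\in\F_q$, let
\[
\CI=\Big\{\mathbf z\in Z^I:\sum_u\mathbf z(u)\theta_u^j=0,\ j\in[h]\Big\},\qquad
\CF=\Big\{\mathbf z\in Z^F:\sum_v\mathbf z(v)\eta_v^j=0,\ j\in[H]\Big\}.
\]
The local checks imply the equations for $j=0$, so the distances are at least $h+2$ and $H+2$. The proof of Theorem~\ref{thm:con} applies once we ensure that $\CI\cap Z^I(W_i)=0$, $\CF\cap Z^F(W)=0$ and $\tau_i(\CI(N_i))\subseteq\CF$. The first two conditions also force the codimensions to be $h$ and $H$.

Choose a base point of $W_i$ in each group that it meets, and let $u_0$ denote the base point in the group of $u$. The first condition says that the $h\times h$ determinant $\det(\theta_u^j-\theta_{u_0}^j)$ is nonzero, where $j\in[h]$ and $u$ runs over the other points of $W_i$. This is a polynomial of degree at most $h^2$. It is not identically zero, as one sees by setting the base variables to zero.

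Multiply these $\zeta$ determinants by $\prod_{u<u'}(\theta_u-\theta_{u'})$. The product has degree less than $L=n^I+\zeta h^2$ in each variable. Hence it is nonzero for some choice of $\theta_u\in\{1,g,\dots,g^{L-1}\}$, where $g$ generates $\F_q^*$.

Set $\eta_{\tau_i(u)}=g^{(i-1)L}\theta_u$. These elements are distinct, and the third condition holds because $H\le h$. More than $n^F+H^2$ field elements are still unused. The same determinant argument chooses distinct $\eta_v$, $v\in W$, among them so that the second condition holds.
\end{proof}

\section{Lower bounds on the access cost}\label{sec:lb}

Fix an LRCC over any field. If a whole group lies in $A_i$, one of its symbols can be dropped from $A_i$ and recovered from the local check. We therefore assume that no group lies in $A_i$.

For each initial group $R$, we call the nonempty set $R\setminus A_i$ a \emph{piece} of the $i$-th codeword. A piece is \emph{intact} if it is contained in $U_i$, and \emph{broken} otherwise. Put $S_i=[n^I]\setminus A_i$ and $t_i=k-|A_i|$. Summing over the $m$ pieces $P$ gives
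\begin{equation}\label{eq:t}
t_i+h=\nu(S_i)=\sum_P(|P|-1).
\end{equation}
We write $\varphi_B$ for the local check of a final group $B$, viewed as a linear functional.

The next observation is the usual starting point for access bounds \cite{MR22,Kong24}. Our arguments then compare the groups of the two codes.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\mathbf z\in\CI(S_i)$ is nonzero, then $\tau_i(\mathbf z)$ is a nonzero word of $\CF$.
\item The restriction of $\CF$ to the remaining coordinates is the direct sum of the codes $\CI|_{U_i}$. In particular, a check of $\CI$ supported in $U_i$ is a check of $\CF$. Conversely, if a check $\varphi$ of $\CF$ involves no new symbol, then $\varphi\circ\tau_i$ vanishes on $\CI$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inputs $(\mathbf 0,\dots,\mathbf z,\dots,\mathbf 0)$ and $(\mathbf 0,\dots,\mathbf 0)$ have the same accessed symbols. Their images are distinct codewords with difference $\tau_i(\mathbf z)$. The second claim holds because $T$ is onto and its inputs vary independently.
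\end{proof}

\subsection{The effect of increasing the distance}

\begin{lemma}\label{lem:size}
Let $d^F>d^I$ and fix $i$. Let $J$ be a set of pieces, $n_J$ of which are intact, and let $0\le e\le h$ be an integer. Suppose that $\nu(E)\le h-e$ for every $E\subseteq\bigcup J$ with $|E\cap U_i|<d^F$. Then:
\begin{enumerate}
\item the sum of $|P|-1$ over all broken pieces of $J$ and any at most $p+e$ intact pieces of $J$ is at most $h-e$;
\item $\sum_{P\in J}(|P|-1)\le h-e+(n_J-p-e)^+x$.
\end{enumerate}
The hypothesis always holds for $e=0$.
\end{lemma}

\begin{proof}
Suppose that the sum in 1) exceeds $h-e$, and let $E$ be the union of these pieces. Mark one element of each piece, choosing it outside $U_i$ if the piece is broken. Delete unmarked elements until exactly $h-e+1$ are left. Then $\nu(E)=h-e+1$, while
\[
|E\cap U_i|\le(h-e+1)+(p+e)=d^F-1 .
\]
This is a contradiction.

For 2), apply 1) to the $p+e$ largest intact pieces, or to all of them if there are fewer. Every other intact piece has $|P|-1\le\lfloor(h-e)/(p+e)\rfloor\le x$.

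Finally, if $E\subseteq S_i$ and $\nu(E)>h$, then $\CI(E)\ne0$. Lemma~\ref{lem:basic} then gives $|E\cap U_i|\ge d^F$.
\end{proof}

Taking $e=0$ and all the pieces, and using \eqref{eq:t}, we obtain the following.

\begin{corollary}\label{cor:count}
If $d^F>d^I$ and the $i$-th codeword has $n_i$ intact pieces, then $t_i\le(n_i-p)^+x\le(m-p)^+x$.
\end{corollary}

This is the lower bound in part 3) of Theorem~\ref{thm:A}. It also proves part 1) when $r=s$. Indeed, if $d^F>d^I$, then $t_i\le mx=\gamma(k+h)\le\gamma k+h$. If $d^F\le d^I$, then $\gamma=1$. In both cases $\omega=0$.

\subsection{The effect of changing the locality}

In this subsection $r\ne s$. We show that almost every useful piece lies inside one final group, and that almost every final group contains a new symbol. This reduces the problem to bin packing.

\begin{lemma}\label{lem:sparse}
Let $E\subseteq[n^I]$. Consider linear functionals on $\F_q^{n^I}$ that have pairwise disjoint supports and vanish on $\CI(E)$. At most $2h$ of them are nonzero on $Z^I(E)$.
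\end{lemma}

\begin{proof}
The functionals are the coordinates of a linear map $\Phi$ on $Z^I(E)$ of rank at most $h$. The space $Z^I(E)$ is spanned by words of weight two, whose images have weight at most two. So the image of $\Phi$ has a basis of at most $h$ vectors of weight at most two.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $r\ne s$.
\begin{enumerate}
\item There are at most $2H$ pairs $(i,R)$ such that $R\subseteq U_i$ is an initial group and $\tau_i(R)$ lies inside one final group.
\item At most $2\zeta h+H$ final groups contain no new symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Each such pair gives a check of $\CF$ with support $\tau_i(R)$. These supports are disjoint, and none is a whole final group because $r\ne s$. Suppose that a final group $B$ contains $j\ge1$ of them. Together with $\varphi_B$, they span a space of dimension at least $\max\{j,2\}\ge1+j/2$. Since the dual of $\CF$ has dimension $M+H$, the claim follows.

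2) If $B$ contains no new symbol, then $\varphi_B\circ\tau_i$ vanishes on $\CI$ for every $i$. Apply Lemma~\ref{lem:sparse} with $E=[n^I]$. For all but $2\zeta h$ such groups $B$, every $\varphi_B\circ\tau_i$ vanishes on $Z^I$. Testing on words of weight two shows that each $\tau_i^{-1}(B)$ is then a union of initial groups. As $r\ne s$, the group $B$ contains at least two of the sets counted in 1). Hence there are at most $H$ such groups.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem~\ref{thm:A} for $r\ne s$]
By Lemma~\ref{lem:groups}, the write cost is at least $M-2\zeta h-H\ge\zeta k/s-\Lambda$.

For the read cost, fix $i$. Call a piece $P$ \emph{regular} if $|P|\ge2$, $P$ is intact, and $\tau_i(P)$ lies inside one final group. Call a final group $B$ \emph{exceptional} if $\varphi_B\circ\tau_i$ is nonzero on $Z^I(S_i)$. By Lemmas~\ref{lem:basic} and~\ref{lem:sparse}, at most $2h$ groups are exceptional.

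Let $P$ be a non-regular piece with $|P|\ge2$, let $u\in P\cap U_i$, and let $B$ be the group containing $\tau_i(u)$. Some $v\in P$ is not mapped into $B$. The word of $Z^I$ with support $\{u,v\}$ shows that $B$ is exceptional. Thus such pieces contain at most $2h(s+1)$ remaining symbols in total. Pieces of size one carry no nonzero word of $Z^I$. Since $\tau_i$ is injective on $\CI(S_i)$,
\begin{equation}\label{eq:reg}
t_i\le\dim\CI(S_i)\le\dim\tau_i(Z^I(S_i))\le\sum_{P\text{ regular}}(|P|-1)+2h(s+1).
\end{equation}

We now trim the regular pieces. First, discard those of size greater than $x+1$. There are none if $d^F\le d^I$. Otherwise, since $p(x+1)>h$, part 1) of Lemma~\ref{lem:size} shows that there are fewer than $p$ of them, and that they contribute at most $h$ to the sum in \eqref{eq:reg}.

Next, consider all $i$ together. Delete one element from each regular piece that is a whole initial group. Then delete one element from a regular piece in each final group that is still completely covered by regular pieces. By Lemma~\ref{lem:groups}, at most $2\zeta h+3H$ elements are deleted. We are left with at most $\zeta m$ nonempty sets, each of size at most $y$, packed into $M$ bins of capacity $s$.

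If a bin holds $j$ sets, their sum of $(\text{size}-1)$ is at most $\min\{jy,s\}-j$. We claim that
\begin{equation}\label{eq:bin}
\min\{jy,s\}-j\le\alpha(y-1)+\beta(j-\alpha).
\end{equation}
If $j\le\alpha$ or $\beta=y-1$, the right side is at least $j(y-1)$, because $\beta\le y-1$. In the other case, $j>\alpha$ and $\beta\ge s-\alpha y-1$, so the left side is at most $s-\alpha-1\le\alpha(y-1)+\beta$. This proves \eqref{eq:bin}.

Summing \eqref{eq:bin} over the bins, with $M=(\zeta k+H)/s$ and $m=(k+h)/r$, gives at most
\[
M\alpha(y-1-\beta)+\zeta m\beta\le\gamma\zeta k+H+\zeta h .
\]
Adding back the losses in \eqref{eq:reg} and in the trimming, we conclude that
\[
\sum_it_i\le\gamma\zeta k+\zeta h(2s+6)+4H\le\gamma\zeta k+\Lambda .\qedhere
\]
\end{proof}

\subsection{Exact bounds for equal localities}

We now assume \eqref{eq:setting}. Call an initial group \emph{kept} for the $i$-th codeword if it lies in $U_i$, and let $f_i$ be the number of such groups. Call a final group \emph{open} if it contains a new symbol.

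\begin{lemma}\label{lem:structure}
Suppose that $a\ge r+1$.
\begin{enumerate}
\item A check of $\CI$ whose support meets at most $a$ groups is a linear combination of local checks. The same holds for $\CF$ with $\zeta a$ in place of $a$.
\item The final groups that are not open are exactly the images of the kept groups, and $f_i\le a$.
\item If $|U_i|=a(r+1)$, then $U_i$ is a union of $a$ kept groups.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The complement of $a$ initial groups has size $l^I(r+1)<d^I$. So the restriction of $\CI$ to these groups has dimension $ar$, and it satisfies no checks beyond the local ones. The argument for $\CF$ is the same.

2) A kept group $R$ gives a check of $\CF$ of weight $r+1$. By 1), its support $\tau_i(R)$ is a final group. Conversely, if $B$ is not open, each $\varphi_B\circ\tau_i$ is a check of $\CI$ of weight at most $r+1$. By 1), its support is empty or an initial group. Finally, if $f_i>a$, then 1) shows that $\CF|_{\tau_i(U_i)}$ has dimension at least $(a+1)r>k$, contrary to Lemma~\ref{lem:basic}.

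3) Let $E=[n^F]\setminus\tau_i(U_i)$ and $\kappa=(\zeta-1)a$. Then $|E|=(\kappa+l^F)(r+1)$ and $\dim\CF(E)\ge\zeta k-k=\kappa r$. Suppose that $E$ meets some final group without containing it. Choose $\kappa$ groups meeting $E$, including this one. They contain at most $\kappa(r+1)-1$ elements of $E$. Extend these elements to a set $E'\subseteq E$ of size exactly $\kappa(r+1)-1$.

The $\kappa$ local checks show that $\CF(E)|_{E'}$ has dimension at most $\kappa r-1$. Hence a nonzero codeword is supported in $E\setminus E'$, which has size $d^F-1$. This is impossible. So $\tau_i(U_i)$ is a union of final groups, and 2) applies.
\end{proof}

\begin{proof}[Proof of the lower bounds in part 1) of Theorem~\ref{thm:B}]
Theorem~\ref{thm:kong} gives $|U_i|\le a(r+1)$. So the write cost is at least $l^F(r+1)$, with equality only if $|U_i|=a(r+1)$ for all $i$. Assume equality.

If $a\ge r+1$, then Lemma~\ref{lem:structure} shows that each codeword has $a$ intact pieces, and Corollary~\ref{cor:count} gives $t_i\le(a-p)^+x$. If $a\le r$, then $m-p=a-(l^F-l^I)(r+1)<0$, and the same corollary gives $t_i\le0$.
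\end{proof}

A conversion that is not write-optimal may scatter a piece over several final groups. The next lemma shows that this gains nothing over a packing of unsplit items.

\begin{lemma}\label{lem:items}
Suppose that $a\ge r+1$ and $f_i\ge p+h$. For each open group $B$, let $\sigma_B=|\tau_i(U_i)\cap B|$. Then there is a list of at most $m-f_i$ items, with sizes in $[1,x+1]$, such that:
\begin{itemize}
\item the items can be assigned to open groups so that each $B$ receives total size at most $\sigma_B$;
\item $t_i\le(f_i-p)x+V_i$, where $V_i$ is the sum of $(\text{size}-1)$ over the list.
\end{itemize}
\end{lemma}

\begin{proof}
Form a bipartite graph on the open groups and the $m-f_i$ pieces of non-kept groups. Join $P$ to $B$ when $\tau_i(P\cap U_i)$ meets $B$. By Lemma~\ref{lem:structure}, every remaining symbol of these pieces is mapped into an open group.

For a connected component $\Gamma$, let $n_\Gamma$ be its number of intact pieces and $b_\Gamma$ its number of final groups, and put
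\[
F_\Gamma=\sum_{B\in\Gamma}\Big\lfloor\frac{\sigma_B}{x+1}\Big\rfloor .
\]
Call $\Gamma$ \emph{loose} if $n_\Gamma\le F_\Gamma$, and \emph{tight} otherwise. A tight component contains an intact piece, so it has $b_\Gamma\ge1$.

\emph{The items.} For a loose component, take $n_\Gamma$ items of size $x+1$. They contribute $n_\Gamma x$ to $V_i$. For a tight component, let $\rho_\Gamma$ be the largest remainder of $\sigma_B$ modulo $x+1$ over $B\in\Gamma$. Take $F_\Gamma$ items of size $x+1$ and, if $\rho_\Gamma>0$, one item of size $\rho_\Gamma$. They contribute at least $F_\Gamma x+\rho_\Gamma-1$. In both cases there are at most $n_\Gamma$ items, and they fit into the groups of $\Gamma$.

\emph{Tight components.} Let $Z_\Gamma$ be the space of words of $Z^I$ supported on the pieces of a tight component $\Gamma$. Put
\[
Y_\Gamma=\{\mathbf z\in Z_\Gamma:\tau_i(\mathbf z)\in Z^F\},\qquad w_\Gamma=\dim\tau_i(Y_\Gamma),\qquad e_\Gamma=\dim Z_\Gamma-w_\Gamma .
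\]
Each intact piece carries a local check, so $\dim\tau_i(Z_\Gamma)\le\sum_{B\in\Gamma}\sigma_B-n_\Gamma$.

Suppose that $\sum_{B\in\Gamma}\lambda_B\varphi_B$ vanishes on $\tau_i(Z_\Gamma)$. If $B$ and $B'$ are adjacent to a common piece, a word of weight two in that piece shows that $\lambda_B=0$ exactly when $\lambda_{B'}=0$. By connectivity, the vectors $(\lambda_B)$ of this kind form a space of dimension at most one. So the $b_\Gamma$ local checks have rank at least $b_\Gamma-1$ on $\tau_i(Z_\Gamma)$, which gives
\[
w_\Gamma\le\sum_{B\in\Gamma}\sigma_B-n_\Gamma-(b_\Gamma-1),\qquad e_\Gamma\ge b_\Gamma-1 .
\]
Since $\sum_{B\in\Gamma}\sigma_B\le F_\Gamma(x+1)+\rho_\Gamma+(b_\Gamma-1)x$ and $n_\Gamma\ge F_\Gamma+1$, it follows that
\begin{equation}\label{eq:tight}
w_\Gamma-e_\Gamma x\le F_\Gamma x+\rho_\Gamma-1 .
\end{equation}

Let $X_\Gamma$ be the direct sum of the kernel of $\tau_i$ on $Z_\Gamma$ and a complement of $Y_\Gamma$ in $Z_\Gamma$. Then $\dim X_\Gamma=e_\Gamma$, and $\tau_i$ vanishes on $X_\Gamma\cap Y_\Gamma$.

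\emph{The other pieces.} Let $e$ be the sum of $e_\Gamma$ over the tight components, and let $J$ be the set of pieces in kept groups or in loose components. Take $E\subseteq\bigcup J$ with $|E\cap U_i|<d^F$. We claim that $\nu(E)+e\le h$.

Otherwise, $Z^I(E)\oplus\bigoplus_\Gamma X_\Gamma$ has dimension greater than $h$, so it contains a nonzero $\mathbf z\in\CI(S_i)$. By Lemma~\ref{lem:basic}, $\tau_i(\mathbf z)$ is a nonzero word of $\CF$. Only pieces of $\Gamma$ send symbols to the final groups of $\Gamma$. Hence the part of $\mathbf z$ in each tight $\Gamma$ lies in $X_\Gamma\cap Y_\Gamma$, and its image is zero. So $\tau_i(\mathbf z)$ has weight at most $|E\cap U_i|<d^F$, a contradiction.

The case $E=\emptyset$ gives $e\le h$. Thus Lemma~\ref{lem:size} applies, with $n_J=f_i+\sum_{\Gamma\text{ loose}}n_\Gamma\ge p+e$. By \eqref{eq:t},
\begin{align*}
t_i&=\sum_{P\in J}(|P|-1)+\sum_{\Gamma\text{ tight}}(w_\Gamma+e_\Gamma)-h
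\ \le\ (n_J-p-e)x+\sum_{\Gamma\text{ tight}}w_\Gamma\\
&=(f_i-p)x+\sum_{\Gamma\text{ loose}}n_\Gamma x+\sum_{\Gamma\text{ tight}}(w_\Gamma-e_\Gamma x).
\end{align*}
By \eqref{eq:tight}, this is at most $(f_i-p)x+V_i$.
\end{proof}

\begin{proof}[Proof of the lower bound in part 2) of Theorem~\ref{thm:B}]
Put $\Omega=l^F(r+1)+\zeta(k-(a-p)x)$. Since $G\ge0$, we may assume that the access cost is at most $\Omega$.

Let $c_i=a-f_i\ge0$ and $c=\sum_ic_i$. By Lemma~\ref{lem:structure}, exactly $c+l^F$ final groups are open, so the write cost is at least $c+l^F$. By Corollary~\ref{cor:count}, the read cost is at least $\zeta(k-(a+l^I-p)x)$. Comparing with $\Omega$ gives
\[
c\le\zeta l^Ix+l^Fr\le(\zeta+1)l^Fr .
\]
Since $a\ge(\zeta+2)l^F(r+1)$, we obtain
\[
f_i\ge a-c\ge l^F(r+1)=p+h\qquad\text{and}\qquad c+l^F\le a .
\]

The set $\tau_i(U_i)$ therefore meets at most $f_i+c+l^F\le\zeta a$ final groups. By Lemma~\ref{lem:structure}, the checks of $\CF$ supported in it are spanned by the local checks of its $f_i$ complete groups. Hence $|U_i|-f_i=\dim\CF|_{\tau_i(U_i)}\le k$. It follows that $U_i$ has at most $c_ir$ elements outside the kept groups, and that the write cost is at least $l^F(r+1)+c$.

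Now apply Lemma~\ref{lem:items} to every $i$. The $i$-th list has at most $c_i+l^I$ items, of total size at most $c_ir$. Each of the $c+l^F$ open groups holds at most $r$ remaining symbols in total, so the lists together form a packing. The access cost is therefore at least
\[
l^F(r+1)+c+\sum_i\big(k-(a-c_i-p)x-V_i\big)
=\Omega-\Big(\sum_iV_i-(x+1)c\Big)\ge\Omega-G .\qedhere
\]
\end{proof}

\section{Conclusion and further research}\label{sec:end}

We have determined the read and write costs of merging optimal LRCs for all localities and distances, up to an additive term independent of the dimension. For equal localities dividing the dimension and increasing distance, we found the exact cost of write-optimal conversions, and the exact access cost of arbitrary conversions above an explicit dimension. We have not obtained an exact formula for every choice of parameters, and the following questions remain.

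\begin{enumerate}
\item What is the exact additive term in Theorem~\ref{thm:A}? What is the least access cost below the threshold in part 2) of Theorem~\ref{thm:B}? In the latter case, our bounds determine it to within $\zeta l^Ix$.
\item Can the optimal costs always be reached over fields of linear size? Outside Corollary~\ref{cor:linear}, our construction uses fields of size about $n^{d^*-1}$, where $n$ is the larger length.
\item Do similar formulas hold for $(r,\delta)$-locality, for LRCs whose repair sets overlap or have unequal sizes, and in the split regime?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{KRG19} S. Kadekodi, K. V. Rashmi, and G. R. Ganger, ``Cluster storage systems gotta have HeART: improving storage efficiency by exploiting disk-reliability heterogeneity,'' in \emph{Proc. USENIX FAST}, 2019.

\bibitem{MR22} F. Maturana and K. V. Rashmi, ``Convertible codes: enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, 2022.

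\bibitem{Kong24} X. Kong, ``Locally repairable convertible codes with optimal access costs,'' \emph{IEEE Trans. Inf. Theory}, 2024; arXiv:2308.06802.

\bibitem{GCT24} S. Ge, H. Cai, and X. Tang, ``MDS generalized convertible code,'' arXiv:2407.14304, 2024.

\bibitem{RKSVK25} V. Ramkumar, X. Kong, G. Y. Sai, M. Vajha, and M. N. Krishnan, ``On MDS convertible codes in the merge regime,'' arXiv:2508.06219, 2025.

\bibitem{GHSY12} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{TB14} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{GCT25} S. Ge, H. Cai, and X. Tang, ``Locally repairable convertible codes: improved lower bound and general construction,'' arXiv:2504.06734, 2025.

\bibitem{SFG25} H. Shi, W. Fang, and Y. Gao, ``Bounds and optimal constructions of generalized merge-convertible codes for code conversion into LRCs,'' arXiv:2504.09580, 2025.

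\bibitem{GJK26} A. Gruica, B. Jany, and S. Kruglik, ``Linear code conversion in the merge regime: general bounds and Reed--Muller constructions,'' arXiv:2606.27179, 2026.

\bibitem{GCT26} S. Ge, H. Cai, and X. Tang, ``Entropy/length profile bounds for the conversion of (non)linear codes in the merge regime,'' arXiv:2610.15252, 2026.

\bibitem{XSBP15} M. Xia, M. Saxena, M. Blaum, and D. A. Pease, ``A tale of two erasure codes in HDFS,'' in \emph{Proc. USENIX FAST}, 2015.

\bibitem{MR23} F. Maturana and K. V. Rashmi, ``Locally repairable convertible codes: erasure codes for efficient repair and conversion,'' in \emph{Proc. IEEE ISIT}, 2023.

\bibitem{CSR26} S. Chopra, S. Singhvi, and K. V. Rashmi, ``Bandwidth cost of locally repairable convertible codes in the global merge regime,'' arXiv:2604.15282, 2026.

\bibitem{SF26} H. Shi and W. Fang, ``Tight bandwidth lower bounds and optimal constructions of locally repairable convertible codes in the global split regime,'' arXiv:2606.26742, 2026.

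\end{thebibliography}

\end{document}
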